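\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\frA{\mathfrak{A}}
\newcommand\frB{\mathfrak{B}}
\newcommand\frh{\mathfrak{h}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Extrapolation for Coulomb Hamiltonians]{Finite difference
schemes of any order for the many-electron Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

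\subjclass{65N25, 65B05, 81V55, 35J10}
\keywords{Coulomb Hamiltonian, finite differences, asymptotic
expansion, Richardson extrapolation}

\begin{abstract}
We prove that the standard finite difference approximations of the
energy levels of atoms and molecules, with any number of electrons
and the exact Coulomb interaction, have expansions of every order in
powers of the mesh-size and of its logarithm. Hence extrapolation
yields any prescribed order of accuracy, in spite of the cusps of
the wave functions.
\end{abstract}

\maketitle

\section{Introduction}

The energy levels of $n$ electrons in the field of $m$ fixed nuclei
are the eigenvalues of the operator
\begin{equation}\label{1.1}
H=-\Delta+\sum_{1\le i<j\le n}\frac1{|x_i-x_j|}
-\sum_{i=1}^n\sum_{a=1}^m\frac{Z_a}{|x_i-R_a|}
\end{equation}
in $\bR^{3n}$. Its eigenfunctions have cusps where two particles meet
\cite{Ka} and logarithmic singularities where three of them meet
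\cite{Fo}. This limits the order of the usual discretizations, and in
quantum chemistry one routinely estimates the limit by extrapolation
(see, for instance, \cite{HKKN}). The problem we address is whether,
for a many-electron system, extrapolation can be justified and
carried to an arbitrary order.

We answer it affirmatively for finite differences on a uniform grid
of mesh-size $h$. Let $E$ be an isolated eigenvalue of $H$, and let
$E_h$ be its approximation, or the mean of its approximations if $E$
is multiple. Theorem \ref{thm eig} says that for every $k$
\begin{equation}\label{1.2}
E_h=E+\sum_{j=2}^kh^jc_j(\ln h)+O(h^{k+1}|\ln h|^{k-1}),
\end{equation}
where $c_j$ is a polynomial of degree at most $j-2$. Therefore a
combination of $E_h,E_{h/2},E_{h/4},\dots$, with weights that depend
on $k$ alone, is accurate to order $k+1$ up to a logarithmic factor.
Nothing is assumed about the eigenfunctions. The number $c_2$ is
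computed in Theorem \ref{thm c2}. In \eqref{1.2} the nuclei are grid
points, and Theorem \ref{thm any} gives approximations of any order
without this restriction. It follows that, for a fixed molecule and
every $\vartheta>0$, the ground state energy can be found to within
$\varepsilon$ in $O(\varepsilon^{-\vartheta})$ arithmetic operations
(Corollary \ref{cor cost}). We derive these facts from Theorems
\ref{thm 2}, \ref{thm exp}, and \ref{thm reg} on smooth functions of
$H$, which also apply to the continuous spectrum.

Extrapolation in the mesh-size goes back to Richardson \cite{Ri}. Our
plan comes from Gy\"ongy and Krylov \cite{GK}, who justified it to any
order for degenerate equations with smooth coefficients. They build a
polynomial in $h$ which almost solves the scheme, and they bound the
remainder by a stability estimate that is uniform in $h$. Their
coefficients solve equations driven by higher and higher derivatives
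of the solution, and for \eqref{1.1} these derivatives do not exist.
We therefore build the polynomial for one range $\eta^2\le h\le\eta$
at a time and let its coefficients depend on $\eta$. Momenta larger
than $\eta^{-1/8}$ are then described by finitely many terms of a Born
series, which can be expanded in $h$. Self-adjointness provides the
stability. Finally, the polynomials of neighbouring ranges almost
agree, and this forces their coefficients to converge as $\eta\to0$.
In this way we never have to describe the wave function near a
collision of several particles.

As far as we know, no expansion to all orders was available for any
discretization of \eqref{1.1} with $n\ge2$. For the partial wave
approximation of the helium ground state the first terms of the error
were found by Hill \cite{Hi}; see also Goddard \cite{Go}. For plane
waves with cut-off $K$ in a periodic cell, Berry, Tikku, Simon, and
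Babbush \cite{BTSB} bound the error by a multiple of $K^{-3}$. Sparse
grids give fixed orders, determined by the mixed regularity of the
eigenfunctions (\cite{Ys}, \cite{GH}). Li and Shao \cite{LS} raise the
order of Fourier methods by expanding the eigenfunction, for
potentials with isolated singular points. The norm resolvent
convergence of finite differences is proved in \cite{NT} and
\cite{CGJ} for continuous potentials. Arbitrary order for many
electrons appears in the work of Scholz and Yserentant \cite{SY}. They
prove that an eigenfunction can be approximated with any order by
anisotropic Gaussians, in a construction which starts from a
mollification of that eigenfunction. Here the order is attained by
solving explicit difference equations.

Several of our tools are borrowed. Recovering high momenta from low
ones by a Neumann series is also the basis of \cite{SY}, and our
version is close to the Birman--Schwinger principle and the smooth
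Feshbach map \cite{BCFS}. That lattice integrals should expand in
powers and logarithms is Symanzik's idea \cite{Sy}, and for quadrature
with one singular point this is a theorem of Lyness \cite{Ly}. Lemma
\ref{lem int} is of the type of the singular asymptotics lemma
\cite{BS}, and we apply it with a power counting in the manner of
\cite{We} and \cite{Re}.

Our constants depend on $n$, so the results concern the order of
accuracy and not the growth of the cost with the size of the molecule.
We prove nothing about Gaussian or partial wave bases, and we do not
claim that the bound $j-2$ on the degree of $c_j$ is optimal.

\section{Formulation of the main results for functions of the
Hamiltonian}\label{sec 2}

We fix integers $n,m\ge1$, real numbers $Z_1,\dots,Z_m,\gamma$, and
$\rho>0$. For $R=(R_1,\dots,R_m)\in\bR^{3m}$ the operator $H=H(R)$ is
self-adjoint in $L_2=L_2(\bR^{3n})$ with domain $W^2_2$. By
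$(\cdot,\cdot)$ and $\|\cdot\|$ we denote the scalar product and the
norm in $L_2$, and we set $\|u\|_2=\|(1-\Delta)u\|$.

Let $\frh(R)$ be the set of $h\in(0,1]$ such that $R\in h\bZ^{3m}$.
We call these $h$ {\em admissible}. If $h$ is admissible, so is $h/2$.
For admissible $h$ we define $H_h=H_h(R)$ on functions on $h\bZ^{3n}$
by
\begin{equation}\label{2.1}
H_h=-\Delta_h+\sum_{i<j}v_h(x_i-x_j)-\sum_{i,a}Z_av_h(x_i-R_a).
\end{equation}
Here $v_h(y)=1/|y|$ for $y\ne0$, $v_h(0)=\gamma/h$, and
$$
\Delta_hu(x)=h^{-2}\sum_{\epsilon}
\big(u(x+h\epsilon)-2u(x)+u(x-h\epsilon)\big),
$$
where $\epsilon$ runs over the standard basis of $\bR^{3n}$.

Let $\ell_h$ be the space of grid functions with
$h^{3n}\sum_x|u(x)|^2<\infty$, and let $Q_h=[-\pi/h,\pi/h)^3$. The
discrete Fourier transform identifies $\ell_h$ isometrically with the
set of functions in $L_2$ whose Fourier transforms vanish outside
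$Q_h^n$. We always make this identification, and $J_h$ is the
orthogonal projection of $L_2$ onto $\ell_h$. If $f$ is a Schwartz
function and $f_h$ is its restriction to the grid, then by Poisson's
formula
\begin{equation}\label{2.2}
\|f_h-f\|=O(h^q)\quad\text{for every }q.
\end{equation}

\begin{assumption}\label{as R}
We have $|R_a-R_b|\ge\rho$ for $a\ne b$, and $\frh(R)$ is not empty.
\end{assumption}

After a rigid motion every atom and every diatomic molecule has
admissible mesh-sizes. So does every molecule with rational
coordinates.

The constants $N$, and those implied by $O(\cdot)$, never depend on
$h$. They may depend on $n,m,Z_a,\gamma,\rho$, on the functions
$\varphi,f,g$ below, and on integers such as $k$ and $q$. They are
independent of $R$ unless we say otherwise.

\begin{theorem}\label{thm 2}
Let Assumption \ref{as R} hold and let $\varphi\in C_0^\infty(\bR)$.
Then for all admissible $h$
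$$
\|\varphi(H_h)J_h-\varphi(H)\|\le Nh^2.
$$
\end{theorem}

This theorem is proved in Section \ref{sec 4}. Now take
$\varphi\in C_0^\infty(\bR)$ and Schwartz functions $f,g$, and set
$$
F(h)=(\varphi(H_h)f_h,g_h),\qquad F(0)=(\varphi(H)f,g).
$$
For instance, $\varphi(\lambda)=e^{-it\lambda}\varphi_0(\lambda)$ gives
the transition amplitudes of the time-dependent Schr\"odinger equation
in a bounded window of energies.

\begin{theorem}\label{thm exp}
Let Assumption \ref{as R} hold. Then there are polynomials $c_j$,
$j\ge2$, of degree at most $j-2$, such that for every integer $k\ge1$
and all admissible $h$
\begin{equation}\label{2.3}
F(h)=F(0)+\sum_{2\le j\le k}h^jc_j(\ln h)+h^{k+1}r_h,
\qquad |r_h|\le N(1+|\ln h|)^{k-1}.
\end{equation}
Here $N$ may depend on $R$.
\end{theorem}

To accelerate the convergence define numbers $b_t$, which depend only
on $k$, by
\begin{equation}\label{2.4}
\sum_{t=0}^{k(k-1)/2}b_t\lambda^t
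=\prod_{j=2}^k\Big(\frac{\lambda-2^{-j}}{1-2^{-j}}\Big)^{j-1}.
\end{equation}

\begin{theorem}\label{thm acc}
Under Assumption \ref{as R}, for every $k\ge1$ and all admissible $h$,
\begin{equation}\label{2.5}
\Big|\sum_tb_tF(2^{-t}h)-F(0)\Big|\le Nh^{k+1}(1+|\ln h|)^{k-1},
\end{equation}
where $N$ may depend on $R$.
\end{theorem}

\begin{proof}
The polynomial \eqref{2.4} equals $1$ at $\lambda=1$ and has a root of
multiplicity $j-1$ at $2^{-j}$. Hence $\sum_tb_t=1$ and
$\sum_tb_tt^i2^{-jt}=0$ for $2\le j\le k$ and $0\le i\le j-2$. It
remains to substitute \eqref{2.3}.
\end{proof}

\begin{example}
For $k=3$ we obtain
$$
\tfrac1{147}\big(256F(h/8)-128F(h/4)+20F(h/2)-F(h)\big)
=F(0)+O(h^4\ln^2h).
$$
\end{example}

We deduce Theorem \ref{thm exp} from a statement which looks weaker,
but is uniform in $R$. Let $\cP_M$ be the linear span of the functions
$$
h^j(\ln h)^i,\qquad 0\le j\le M,\quad 0\le i\le(j-2)_+ .
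$$
Observe that the product of elements of $\cP_M$ and $\cP_{M'}$ is in
$\cP_{M+M'}$, and that $\cP_M$ is invariant under dilations of $h$.
We call a function $F$ on a set $\frh\subset(0,1]$ {\em regular\/} if
for each $k\ge1$ there are $M_k$ and $N_k$ with the following
property. For every $\eta\in(0,1]$ one can find $P\in\cP_{M_k}$ such
that
\begin{equation}\label{2.6}
|F(h)-P(h)|\le N_k\eta^k\quad\text{for all }h\in\frh\cap[\eta^2,\eta].
\end{equation}
No bound on the coefficients of $P$ is required.

\begin{theorem}\label{thm reg}
Under Assumption \ref{as R} the function $F$ is regular on $\frh(R)$,
with $M_k=(8k+6)^2$ and with $N_k$ independent of $R$.
\end{theorem}

\begin{lemma}\label{lem conv}
Let $\frh\subset(0,1]$ be nonempty and contain $h/2$ whenever it
contains $h$. Let $F$ be any regular function on $\frh$ such that
$|F(h)-F(0)|\le Nh^2$ for some number $F(0)$. Then $F$ has expansions
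\eqref{2.3}.
\end{lemma}

Both statements are proved in Section \ref{sec 6}. Together with
Theorem \ref{thm 2} and \eqref{2.2} they imply Theorem \ref{thm exp}.

\section{Main results for eigenvalues}\label{sec 3}

In this section functions take values in the spin space
$(\mathbb C^2)^{\otimes n}$. The operators $H$, $H_h$, and $J_h$ act on
each component, so the above results remain true. They preserve the
space $\frA$ of functions which are antisymmetric under permutations
of the electrons, and all spectra are understood in $\frA$. We fix a
configuration $R^0$ with $|R^0_a-R^0_b|>\rho$ for $a\ne b$. Constants
may now depend on $R^0$ and on the data of the following assumption.

\begin{assumption}\label{as E}
The number $E$ is an eigenvalue of $H(R^0)$ of finite multiplicity
$\nu$. Its distance to the rest of the spectrum is greater than $3r$,
where $r>0$.
\end{assumption}

\begin{lemma}\label{lem eig}
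Let Assumption \ref{as E} hold. Then there are a neighbourhood $U$ of
$R^0$ and $h_0>0$ such that, for $R\in U$ and admissible $h\le h_0$,
the spectra of $H(R)$ and of $H_h(R)$ in $[E-2r,E+2r]$ each consist of
$\nu$ eigenvalues, counted with multiplicity. Their arithmetic means
$E(R)$ and $E_h(R)$ have the following properties:

(i) $E(R)$ is infinitely differentiable in $U$;

(ii) $|E_h(R)-E(R)|\le Nh^2$;

(iii) $E_h(R)$ is a regular function of $h$, with $M_k=k(8k+6)^2$ and
with $N_k$ independent of $R\in U$.
\end{lemma}

\begin{proof}
The function $|y-R_a|^{-1}-|y-R^0_a|^{-1}$ tends to zero in
$L_2(\bR^3)$ as $R\to R^0$, and $W^2_2(\bR^3)\subset L_\infty$. Hence
$H(R)\to H(R^0)$ in the norm resolvent sense. For $R$ near $R^0$ the
spectrum of $H(R)$ in $[E-3r,E+3r]$ therefore consists of $\nu$
eigenvalues within $r/2$ of $E$, and their spectral projection $\Pi(R)$
is norm continuous at $R^0$.

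Assertion (i) is due to Hunziker \cite{Hu}, whose argument we recall.
Take $\zeta_a\in C_0^\infty(\bR^3)$ with $\zeta_a(R^0_b)=\delta_{ab}$,
and change each electron variable by
$\Theta_R(y)=y+\sum_a(R_a-R^0_a)\zeta_a(y)$. The ratio
$|y-y'|/|\Theta_R(y)-\Theta_R(y')|$ is analytic in $R$ near $R^0$,
uniformly in $y\ne y'$. Thus $H(R)$ is unitarily equivalent to an
analytic family with domain $W^2_2$, and $E(R)$ is analytic.

Apply Theorem \ref{thm 2} to a function which equals $1$ for
$r\le|\lambda-E|\le2r$ and vanishes for $|\lambda-E|\le r/2$ and for
$|\lambda-E|\ge3r$. We see that for small $h$ the operator $H_h$ has
no spectrum with $r\le|\lambda-E|\le2r$. Take $\varphi$ with support in
$(E-2r,E+2r)$ and equal to $1$ on $[E-r,E+r]$. Then
$\Pi_h=\varphi(H_h)$ is a spectral projection, and
$\|\Pi_hJ_h-\Pi(R)\|\le Nh^2$. Hence its rank is $\nu$.

Choose $f^1,\dots,f^\nu\in C_0^\infty\cap\frA$ such that the
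$\Pi(R^0)f^a$ are linearly independent, and introduce the matrices
$$
A_0(h)=\big((\Pi_hf^a_h,f^b_h)\big)_{a,b},\qquad
A_1(h)=\big((H_h\Pi_hf^a_h,f^b_h)\big)_{a,b}.
$$
By Theorems \ref{thm 2} and \ref{thm reg}, applied to
$\varphi(\lambda)$ and $\lambda\varphi(\lambda)$, their entries are
regular and $A_l(h)=A_l(0)+O(h^2)$. If $U$ is small, then
$A_0(0)^{-1}$ is bounded on $U$. Now (ii) follows from the identity
$$
E_h=\nu^{-1}\operatorname{tr}A_0(h)^{-1}A_1(h).
$$
Furthermore,
$$
A_0(h)^{-1}=\sum_{s<k}\big(1-A_0(0)^{-1}A_0(h)\big)^sA_0(0)^{-1}
+O(h^{2k}).
$$
Thus, up to $O(h^{2k})$, the number $E_h$ is a polynomial of degree at
most $k$, with bounded coefficients, in the entries of $A_0(h)$ and
$A_1(h)$. Replacing these entries by their approximations \eqref{2.6}
we get (iii).
\end{proof}

Lemmas \ref{lem eig} and \ref{lem conv} and the proof of Theorem
\ref{thm acc} give our main result.

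\begin{theorem}\label{thm eig}
Let Assumption \ref{as E} hold and let $\frh(R^0)$ be nonempty. Then,
for every $k\ge1$ and all admissible $h\le h_0$, expansion \eqref{2.3}
and estimate \eqref{2.5} hold with $E_h=E_h(R^0)$ in place of $F(h)$
and $E$ in place of $F(0)$.
\end{theorem}

\begin{remark}
The operator $H_h$ commutes with spin rotations. If the eigenspace of
$E$ is a single spin multiplet, then so is the range of $\Pi_h$. In
this case all $\nu$ approximating eigenvalues are equal to $E_h$.
\end{remark}

To describe the first coefficient we number the Coulomb terms in
\eqref{1.1} by an index $\alpha$ and write them as
$\kappa_\alpha/|y_\alpha|$. Thus either $\kappa_\alpha=1$ and
$y_\alpha=x_i-x_j$, or $\kappa_\alpha=-Z_a$ and $y_\alpha=x_i-R_a$. Set
$$
\gamma_*=\lim_{\xi\to0}\Big(\frac{4\pi}{|\xi|^2}
-\sum_{y\in\bZ^3\setminus\{0\}}\frac{e^{-i\xi\cdot y}}{|y|}\Big).
$$
The series converges in the sense of distributions, and the limit
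exists by Lemma \ref{lem w} below. For $f,g\in W^2_2$ let
\begin{equation}\label{3.1}
e(f,g)=-\frac1{12}\sum_{l=1}^{3n}(D_l^2f,D_l^2g)
+(\gamma-\gamma_*)\sum_\alpha\kappa_\alpha
\int\delta(y_\alpha)f\bar g\,dx,
\end{equation}
where $D_l$ are the partial derivatives and $\delta$ is the Dirac
measure in $\bR^3$.

\begin{theorem}\label{thm c2}
In Theorem \ref{thm eig} we have
$c_2=\nu^{-1}\sum_{a=1}^\nu e(\psi_a,\psi_a)$, where
$\psi_1,\dots,\psi_\nu$ is an orthonormal basis of the eigenspace.
\end{theorem}

We prove this in Section \ref{sec 4}. For $\gamma=\gamma_*$ we get
$c_2<0$, so that without extrapolation the order is exactly two.

Next we allow arbitrary positions of the nuclei. For small $h>0$ and
$\sigma\in\{0,\dots,k\}^{3m}$ let $R^\sigma=h([R^0/h]+\sigma)$, where
the integer part is taken in each coordinate. Let $L_\sigma$ be the
weights of tensor product Lagrange interpolation from the nodes
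$R^\sigma$ to the point $R^0$. They are bounded uniformly in $h$.

\begin{theorem}\label{thm any}
For each $k\ge1$ there are finitely many numbers $\beta_t$, $t\ge0$,
depending only on $k$, such that under Assumption \ref{as E}, for all
sufficiently small $h>0$,
$$
\Big|\sum_\sigma L_\sigma\sum_t\beta_tE_{2^{-t}h}(R^\sigma)-E\Big|
\le Nh^{k+1}.
$$
\end{theorem}

\begin{proof}
Take $M=M_{k+1}$ from Lemma \ref{lem eig} (iii) and set
$$
\sum_t\beta_t\lambda^t
=\prod_{j=1}^M\Big(\frac{\lambda-2^{-j}}{1-2^{-j}}\Big)^{1+(j-2)_+},
\qquad \bar E_h(R)=\sum_t\beta_tE_{2^{-t}h}(R).
$$
If $P\in\cP_M$, then $\sum_t\beta_tP(2^{-t}h)$ is the constant term of
$P$. For small $h$ all mesh-sizes entering $\bar E_h$ and
$\bar E_{h/2}$ lie in $[h^2,h]$. So \eqref{2.6} with $\eta=h$ gives
$|\bar E_h(R)-\bar E_{h/2}(R)|\le Nh^{k+1}$, uniformly for $R\in U$
and admissible $h$. We add these inequalities for $h,h/2,h/4,\dots$ and
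use Lemma \ref{lem eig} (ii) to find that
$|\bar E_h(R)-E(R)|\le Nh^{k+1}$. Finally,
$\sum_\sigma L_\sigma E(R^\sigma)=E+O(h^{k+1})$ by Lemma
\ref{lem eig} (i).
\end{proof}

\begin{corollary}\label{cor cost}
Let Assumption \ref{as E} hold and let $E$ be the lowest point of the
spectrum. Then Theorem \ref{thm any} remains true if $E_h(R)$ is
replaced by the mean $E'_h(R)$ of the $\nu$ lowest eigenvalues of
$H_h(R)$ in the cube $\max_l|x^l|\le2h^{-2}$ with zero values outside.
Consequently, for every $\vartheta>0$ one can compute $E$ to within
$\varepsilon\in(0,1)$ in $N(\vartheta)\varepsilon^{-\vartheta}$
arithmetic operations, square roots, and comparisons.
\end{corollary}

\begin{proof}
We use the notation from the proof of Lemma \ref{lem eig}. The
operators $H_h$ are uniformly bounded below (see \eqref{4.4}). By
Theorem \ref{thm 2} they have no spectrum below $E-2r$ if $U$ and $h$
are small. Hence $E'_h\ge E_h$ by the minimax principle.

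Since $\|H_h\|\le Nh^{-2}$, Jackson's theorem provides a polynomial $p$
of degree at most $h^{-3}$ with $\|p(H_h)-\varphi(H_h)\|=O(h^q)$, for
any given $q$. One application of $H_h$ enlarges a support by at most
$h$. So the functions $p(H_h)f^a_h$ are supported in the cube, and they
differ from $\Pi_hf^a_h$ by $O(h^q)$. Taking them as test functions we
get $E'_h\le E_h+O(h^{q-2})$, which proves the first assertion.

We are left with a number, independent of $h$, of symmetric matrices
of size $O(h^{-9n})$. Reduction to tridiagonal form and bisection give
their $\nu$ lowest eigenvalues to within $O(h^{k+1})$ in $O(h^{-27n})$
operations. Take $h$ of order $\varepsilon^{1/(k+1)}$ and
$k\ge27n/\vartheta$.
\end{proof}

\section{Proof of Theorems \ref{thm 2} and \ref{thm c2}}\label{sec 4}

From now on we identify functions with their Fourier transforms,
whose argument is $p=(p_1,\dots,p_n)$. Then $-\Delta_h$ is
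multiplication by $T_h(p)=4h^{-2}\sum_l\sin^2(hp^l/2)$, where $p^l$ are
the $3n$ coordinates of $p$, and
\begin{equation}\label{4.1}
4\pi^{-2}|p|^2\le T_h(p)\le|p|^2\quad\text{on }Q_h^n.
\end{equation}

\begin{lemma}\label{lem w}
The periodic distribution
$w(\xi)=\sum_{y\in\bZ^3}v_1(y)e^{-i\xi\cdot y}$ has the form
$4\pi|\xi|^{-2}+w^*(\xi)$ in $(-2\pi,2\pi)^3$, where $w^*$ is smooth
and $w^*(0)=\gamma-\gamma_*$.
\end{lemma}

\begin{proof}
Take a smooth $u$ on $\bR^3$ with $u(0)=\gamma$ and $u(y)=1/|y|$ for
$|y|\ge1/2$. Its transform $\hat u(\xi)=\int u(y)e^{-i\xi\cdot y}dy$
differs from $4\pi|\xi|^{-2}$ by an entire function. It decreases
rapidly at infinity with all derivatives, because derivatives of $u$
of order $q$ are $O(|y|^{-1-q})$. So $u$ is the sum of a Schwartz
function and a function whose transform is integrable and has compact
support. Poisson's formula holds for both, and
$w(\xi)=\sum_{l\in\bZ^3}\hat u(\xi+2\pi l)$. This proves the
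smoothness of $w^*$. The value $w^*(0)$ is then given by the definition
of $\gamma_*$.
\end{proof}

Set $w_h(\xi)=h^2w(h\xi)$. We include the case $h=0$ by putting
$H_0=H$, $Q_0=\bR^3$, and $w_0(\xi)=4\pi|\xi|^{-2}$. On $Q_h$ we have
\begin{equation}\label{4.2}
w_h(\xi)=w_0(\xi)+h^2w^*(h\xi),\qquad|w_h(\xi)|\le N|\xi|^{-2}.
\end{equation}
Write $y_\alpha=\sum_ie_\alpha^ix_i-R_\alpha$. Here $e_\alpha\in\bZ^n$
is a basis vector and $R_\alpha=R_a$, or else $e_\alpha$ is a
difference of two basis vectors and $R_\alpha=0$. For $\xi\in\bR^3$
let $e_\alpha\xi=(e^1_\alpha\xi,\dots,e^n_\alpha\xi)$. The potential in
$H_h$ is $V_h=\sum_\alpha\kappa_\alpha V_{h,\alpha}$, where
\begin{equation}\label{4.3}
V_{h,\alpha}=(2\pi)^{-3}\int_{Q_h}w_h(\xi)e^{-i\xi\cdot R_\alpha}
\tau(e_\alpha\xi)\,d\xi,\qquad\tau(q)u(p)=u(p-q).
\end{equation}
For $h>0$ we regard $Q_h$ as a torus in this formula.

Given $\alpha$, choose $i$ with $e^i_\alpha=1$. For a function $u$ let
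$u^\sharp(p_i)$ be its $L_2$-norm in the remaining variables. Then
$(\tau(e_\alpha\xi)u)^\sharp(p_i)=u^\sharp(p_i-\xi)$. For $\Lambda\ge1$
the inequalities of Minkowski, Young, and Cauchy give
\begin{align*}
\|V_{h,\alpha}u\|&\le\|w_h\|_{L_1(|\xi|\le\Lambda)}\|u^\sharp\|_{L_2}
+\|w_h\|_{L_2(|\xi|>\Lambda)}\|u^\sharp\|_{L_1}\\
&\le N\Lambda\|u\|+N\Lambda^{-1}\|(|p|^2+\Lambda^2)u\|.
\end{align*}
Choosing $\Lambda$ large and using \eqref{4.1} we obtain, for $h=0$ and
for all admissible $h$,
\begin{equation}\label{4.4}
\|V_hu\|\le N\|u\|_2,\qquad H_h\ge-N,\qquad
\|u\|_2\le N(\|H_hu\|+\|u\|).
\end{equation}

\begin{lemma}\label{lem cons}
For $f\in W^2_2$ and $g\in\ell_h$ set $e_h(f,g)=(H_hJ_hf-Hf,g)$. Then
$|e(f,g)|\le N\|f\|_2\|g\|_2$ and
$$
|h^{-2}e_h(f,g)-e(f,g)|\le
N\big(\|\min(1,h|p|)f\|_2+h^{1/4}\|f\|_2\big)\|g\|_2.
$$
\end{lemma}

\begin{proof}
On $Q_h^n$ we have
$$
\Big|h^{-2}(T_h(p)-|p|^2)+\tfrac1{12}\sum_l(p^l)^4\Big|
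\le N|p|^4\min(1,h|p|),
$$
which settles the kinetic parts. Now fix $\alpha$. By Cauchy's
inequality
\begin{equation}\label{4.5}
\int_{|p_i|>s}u^\sharp\,dp_i\le N(1+s)^{-1/2}\|u\|_2,\qquad s\ge0.
\end{equation}
The integral $\int\delta(y_\alpha)f\bar g\,dx$ is bounded by
$\|f^\sharp\|_{L_1}\|g^\sharp\|_{L_1}$, and the estimate of $e$ follows.

Write $f=f'+f''$, where $f'$ is the restriction of $f$ to
$|p|\le1/h$. The potentials are symmetric, so
$$
|(V_{h,\alpha}J_hf'',g)|+|(V_{0,\alpha}f'',g)|\le N\|f''\|\,\|g\|_2
\le Nh^2\|f''\|_2\|g\|_2.
$$
Since $\|f''\|_2\le\|\min(1,h|p|)f\|_2$, it remains to consider $f'$.

Let $S_h(\xi)=(2\pi)^{-3}e^{-i\xi\cdot R_\alpha}(\tau(e_\alpha\xi)f',g)$
with the shift on the torus, and let $S_0(\xi)$ be the same expression
with the ordinary shift. They coincide for $|\xi|\le1/h$, because then
the shifted support of $f'$ stays in $Q_h^n$. Each of them is bounded
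by the corresponding convolution of $f'^\sharp$ and $g^\sharp$. By
\eqref{4.5} their $L_1$-norms over $|\xi|>s$ are at most
$N(1+s)^{-1/2}\|f\|_2\|g\|_2$. For $|\xi|>1/h$ both $w_h$ and $w_0$ are
$O(h^2)$. Hence by \eqref{4.2} and \eqref{4.3}
$$
h^{-2}(V_{h,\alpha}f'-V_{0,\alpha}f',g)
=\int_{|\xi|\le1/h}w^*(h\xi)S_0(\xi)\,d\xi+O(h^{1/2})\|f\|_2\|g\|_2.
$$
By splitting the integral at $|\xi|=h^{-1/2}$ we see that it equals
$$
w^*(0)\int_{\bR^3}S_0\,d\xi=(\gamma-\gamma_*)\int\delta(y_\alpha)f'\bar g\,dx
$$
up to $O(h^{1/4})\|f\|_2\|g\|_2$. The lemma is proved.
\end{proof}

We will use the Helffer--Sj\"ostrand formula (see Chapter 8 of
\cite{DS}). Every $\varphi\in C_0^\infty(\bR)$ has an extension
$\tilde\varphi\in C_0^\infty(\mathbb C)$ such that
$\bar\partial\tilde\varphi(z)=O(|\im z|^q)$ for all $q$, and for any
self-adjoint operator $A$
\begin{equation}\label{4.6}
\varphi(A)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\varphi(z)(A-z)^{-1}\,dz,
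\end{equation}
where $dz$ is Lebesgue measure. Below, $z$ is a nonreal point in the
support of $\tilde\varphi$.

\begin{proof}[Proof of Theorem \ref{thm 2}]
By \eqref{4.4} we have $\|(H_h-z)^{-1}u\|_2\le N|\im z|^{-1}\|u\|$,
also for $h=0$. If $u\in L_2$ and $g\in\ell_h$, then
$$
\big((H_h-z)^{-1}J_hu-(H-z)^{-1}u,g\big)
=-e_h\big((H-z)^{-1}u,(H_h-\bar z)^{-1}g\big).
$$
By Lemma \ref{lem cons} this is at most $Nh^2|\im z|^{-2}\|u\|\|g\|$
in modulus. Also, $\|(1-J_h)(H-z)^{-1}\|\le Nh^2|\im z|^{-1}$. The
theorem now follows from \eqref{4.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm c2}]
The functions $u_a=\Pi_hJ_h\psi_a$ converge to $\psi_a$ in $L_2$ by
Theorem \ref{thm 2}. They are bounded in $W^2_2$ by \eqref{4.4}, so they
converge weakly in $W^2_2$. By Lemma \ref{lem cons}
$$
((H_h-E)u_a,u_b)=e_h(\psi_a,u_b)=h^2e(\psi_a,\psi_b)+o(h^2).
$$
The $u_a$ form a basis of the range of $\Pi_h$, and their Gram matrix
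tends to the identity. It remains to take the trace.
\end{proof}

\section{Expansion of the terms of the Born series}\label{sec 5}

We start with a lemma on integrals. Let $\bT=\bR/2\pi\bZ$, and let $u$
be a parameter which ranges over a compact box. Smoothness is
understood up to the boundary and jointly in all variables. Let $\cE$
be a finite set. For $e\in\cE$ let $\ell_e$ be an integer
$d_e\times d$ matrix, and let $F_e(y,\delta,u)$ be smooth for
$y\in\bT^{d_e}$, $0\le\delta\le\delta_0$, $(y,\delta)\ne0$. Assume that
\begin{equation}\label{5.1}
t^2F_e(t\omega,u)\ \text{ is smooth in }(t,\omega,u)
\end{equation}
for small $t\ge0$, where $\omega$ ranges over the unit vectors
$(y,\delta)$ with $\delta\ge0$. For $\cE'\subset\cE$ let $d(\cE')$ be
the dimension of the common kernel in $\bR^d$ of the $\ell_e$,
$e\in\cE'$. In particular, $d(\emptyset)=d$.

\begin{lemma}\label{lem int}
For $j\in\bZ$ let $m_j$ be the number of different values which
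$d(\cE')$ takes on the sets $\cE'$ with
$2|\cE\setminus\cE'|-d(\cE')\le j$. Then for every integer $M$, as
$\delta\downarrow0$, uniformly in $u$,
$$
\delta^{2|\cE|-d}\int_{\bT^d}\prod_{e\in\cE}F_e(\ell_el,\delta,u)\,dl
=\sum_{j<M}\delta^j\pi_j(\ln\delta,u)+O(\delta^{M-1/2}).
$$
Here $\pi_j$ is a polynomial in $\ln\delta$ of degree less than $m_j$
(zero if $m_j=0$), whose coefficients are continuous in $u$.
\end{lemma}

\begin{proof}
Let $\cD=\delta\partial_\delta$. For a sequence $\mu=(\mu_j)_{j\in\bZ}$
of nonnegative integers which vanish for large negative $j$, put
$$
\cR^\mu_M=\prod_{j<M}(\cD-j)^{\mu_j}.
$$
This is a differential analogue of Richardson's combination
\eqref{2.4}. Let $\frB(\mu)$ be the class of functions $I(\delta,u)$
which are smooth for $\delta>0$, vanish for large $\delta$, and satisfy
\begin{equation}\label{5.2}
|\cD^b\partial_u^\beta\cR^\mu_MI|\le N(b,\beta,M)\,\delta^{M-1/2}
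\end{equation}
for all $b\ge0$, multi-indices $\beta$, and $M\in\bZ$. The class
$\frB(\mu)$ increases with $\mu$.

{\em Step 1}. We prove a local statement. Let the $\ell_e$ be any
linear maps on $\bR^d$, and let $F_e$ be defined for $y\in\bR^{d_e}$,
$\delta\ge0$, with \eqref{5.1} valid for all $t\ge0$. Let
$\Phi(l,\delta,u)$ be smooth for $\delta\ge0$ and have compact support.
Denote $\operatorname{rk}\cE'=d-d(\cE')$, and let $\mu_j$ be the number
of values of $\operatorname{rk}\cE'$ on the sets $\cE'\subset\cE$ with
$\operatorname{rk}\cE'-2|\cE'|\le j$. We claim that
$$
I(\delta,u):=\int_{\bR^d}\Phi(l,\delta,u)\prod_{e\in\cE}
F_e(\ell_el,\delta,u)\,dl\in\frB(\mu).
$$

We use induction on $|\cE|$. If $\cE=\emptyset$, then $I$ is smooth
for $\delta\ge0$, and $\cR^\mu_M=\delta^M\partial_\delta^M$ for
$M\ge0$. So the claim holds. Let $\cE\ne\emptyset$. After integrating
$\Phi$ along the common kernel of all $\ell_e$ we may assume that
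$\operatorname{rk}\cE=d$. Put $j_0=d-2|\cE|$.

Take $\zeta\in C_0^\infty(1,2)$ with $\int\zeta(t)\,dt/t=1$. We insert
$1=\int_0^\infty\zeta(|(l,\delta)|/t)\,dt/t$ and replace $l$ by $tl$.
Omitting $u$, we get
\begin{equation}\label{5.3}
I(\delta)=\int_0^\infty t^{j_0}K(\delta/t,t)\,\frac{dt}t,
\end{equation}
$$
K(\sigma,t)=\int_{\bR^d}\zeta(|(l,\sigma)|)\Phi(tl,t\sigma)
\prod_{e\in\cE}t^2F_e(t\ell_el,t\sigma)\,dl.
$$
The function $K$ vanishes if $\sigma\ge2$ or if $t$ is larger than some
$t_0$. We regard $t\in[0,t_0]$ as one more parameter. The factors
$t^2F_e(ty,t\sigma)$ satisfy \eqref{5.1} with this parameter.

Split $K$ by a fine finite partition of unity on the set
$1\le|(l,\sigma)|\le2$, $\sigma\ge0$. A piece supported away from
$\sigma=0$ belongs to $\frB(0)$. Consider a piece supported near a
point $(l_0,0)$, and let $\cE_0=\{e:\ell_el_0=0\}$. The factors with
$e\notin\cE_0$ are smooth there and can be included in $\Phi$. The
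other factors are invariant under the translation by $l_0$. Since
$l_0\ne0$, we have $\operatorname{rk}\cE_0<d$. In particular,
$\cE_0\ne\cE$, and the induction hypothesis applies. Therefore
$K\in\frB(\mu')$ as a function of $\sigma$, where $\mu'$ is defined
like $\mu$ but with only the sets of rank less than $d$. The set $\cE$
itself has rank $d$, so
\begin{equation}\label{5.4}
\mu_j\ge\mu'_j\ \text{ for all }j,\qquad
\mu_j\ge\mu'_j+1\ \text{ for }j\ge j_0.
\end{equation}

Applying $\cD$ to \eqref{5.3} amounts to applying
$\sigma\partial_\sigma$ to $K$. Integration by parts in $t$ shows that
it also amounts to applying $j_0+t\partial_t$ to $K$. With
$s=(M-j_0)_+$ we have
$\prod_{j_0\le j<M}(j_0+t\partial_t-j)=t^s\partial_t^s$. Hence
$$
\cR^{\mu'}_M\prod_{j_0\le j<M}(\cD-j)I(\delta)
=\int_0^{t_0}t^{j_0+s}\big(\cR_M^{\mu'}\partial_t^sK\big)(\delta/t,t)\,\frac{dt}t .
$$
Since $j_0+s\ge M$, the modulus of the right-hand side is at most
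$$
N\int_0^{t_0}t^M(\delta/t)^{M-1/2}\,\frac{dt}t\le N\delta^{M-1/2}.
$$
The same estimate holds after applying $\cD^b\partial_u^\beta$. In view
of \eqref{5.4} this proves the claim.

{\em Step 2}. Multiply the integral over $\bT^d$ by a cut-off function
of $\delta$, and split it by a partition of unity. Near $(l_0,0)$ only
the factors with $\ell_el_0=0$ in $\bT^{d_e}$ are singular, and Step 1
applies. Thus the integral belongs to $\frB(\mu)$, where
$\mu_j=m_{j+2|\cE|-d}$.

If $j<M$ and $g=O(\delta^{M-1/2})$, then
$\delta^j\int_0^\delta s^{-j-1}g(s)\,ds$ solves $(\cD-j)v=g$ and is
again $O(\delta^{M-1/2})$. Applying this repeatedly, we see that any
$I\in\frB(\mu)$ differs by $O(\delta^{M-1/2})$ from a solution of
$\cR^\mu_Mv=0$, and that this solution is continuous in $u$. Such
solutions are the sums $\sum_{j<M}\delta^j\pi_j(\ln\delta)$ with
$\deg\pi_j<\mu_j$. Multiplication by $\delta^{2|\cE|-d}$ finishes the
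proof.
\end{proof}

Fix a smooth function $\chi$ on $\bR^{3n}$ with $0\le\chi\le1$, equal
to $1$ for $|p|\le1$ and to $0$ for $|p|\ge2$. For $\delta\in(0,1]$
let $G_\delta=(T_\delta+\chi^2)^{-1}$ on $Q_\delta^n$. By \eqref{4.1}
and \eqref{4.4}
\begin{equation}\label{5.5}
\|G_\delta\|+\|V_\delta G_\delta\|\le N.
\end{equation}
We consider the operators
$$
X_\delta=\chi G_\delta A_sG_\delta\cdots A_1G_\delta\chi,\qquad s\ge0,
$$
where each $A_t$ is either the identity or one of the
$V_{\delta,\alpha}$. Because of the factors $\chi$, they all act in the
same space $L_2(\bR^{3n})$.

\begin{lemma}\label{lem Born}
Let $s\ge0$ and $M,q\ge1$ be integers. There are $\delta_0>0$ and $N$,
depending only on $n,\gamma,s,M,q$, with the following property. If
$|R_a-R_b|\ge\varrho>0$ for $a\ne b$, then there are operators
$X_{ji}$, independent of $\delta$, such that $\|X_{ji}\|\le N$ and
$$
\Big\|X_\delta-\sum_{j=0}^M\sum_{i=0}^{(j-2)_+}\delta^j(\ln\delta)^iX_{ji}\Big\|
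\le N\delta^M+N\delta^{-3s}\varrho^{-q}
$$
for all admissible $\delta\le\delta_0$.
\end{lemma}

\begin{proof}
{\em Step 1. Reduction to an integral}. Take
$\theta\in C_0^\infty(\bR^3)$ with support in $|\xi|<1$ and equal to
$1$ for $|\xi|\le1/2$. In \eqref{4.3} write
$w_\delta=\theta w_\delta+(1-\theta)w_\delta$, and call the two parts
{\em soft\/} and {\em hard}. It suffices to treat a product in which
each $A_t$ is the identity, a soft part, or a hard part. If $A_t$ comes
from $V_{\delta,\alpha}$, denote its integration variable by $\xi_t$ and
write $e_t=e_\alpha$. If $A_t$ is the identity, put $e_t=0$. Let
$$
q_0=0,\qquad q_t=e_1\xi_1+\dots+e_t\xi_t .
$$
The product is an integral over the $\xi_t$ of multiplication by
$$
\chi(p)\chi(p+q_s)\prod_{t=0}^sG_\delta(p+q_t),
$$
followed by the shift $\tau(q_s)$, with the weights and the phases from
\eqref{4.3}. All functions are extended periodically.

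Form a graph on the vertices $0,1,\dots,n$, with one edge for each hard
$t$. An interaction of the electrons $i$ and $j$ joins $i$ to $j$. An
interaction of the electron $i$ with any nucleus joins $i$ to $0$. The
vectors $e_t$ are the columns of the incidence matrix, with the row of
the vertex $0$ omitted. Choose a spanning forest. The remaining $L\le s$
edges define fundamental cycles $z^1,\dots,z^L$, where
$z^c_t\in\{0,\pm1\}$ and $\sum_te_tz^c_t=0$. For hard $t$ substitute
$$
\xi_t=\zeta_t+\sum_{c=1}^Lz^c_tl_c ,
$$
where $\zeta_t=0$ unless $t$ is in the forest. This is a measure
preserving automorphism of a torus, and $q_s$ does not depend on
$l=(l_1,\dots,l_L)$.

If we delete an edge $t$ from its tree, one of the two resulting parts
does not contain $0$. The sum of the components of
$\sum_{t'}e_{t'}\zeta_{t'}$ over the vertices of this part is
$\pm\zeta_t$. On the support of the integrand, $p$, $q_s$, and the soft
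$\xi_t$ are bounded modulo the periods. Hence so are the $\zeta_t$.
Thus for small $\delta$ the variable
$$
u=\big(p,(\xi_t)_{t\text{ soft}},(\zeta_t)\big)
$$
can be confined to a fixed box, in which the periodic extensions of
$\chi(p+q_s)$ and of the shift play no role. The dependence on $\delta$
remains only in the soft weights and in
$$
I(\delta,u)=\int_{Q_\delta^L}e^{-i\sum_cl_c\cdot r_c}
\prod_{t\text{ hard}}\big((1-\theta)w_\delta\big)(\xi_t)
\prod_{t=0}^sG_\delta(p+q_t)\,dl .
$$
A fundamental cycle passes through $0$ at most once, entering by one
edge and leaving by another. So each $r_c$ is either $0$ or $R_a-R_b$
with $a\ne b$. The remaining phase depends on $R$ and $u$ only and has
modulus one.

By \eqref{4.2} the soft weights have Taylor expansions in $\delta$ of
any order in $L_1(\bR^3)$. The norm of an integral of shifts times
multiplications is at most the integral of the suprema of the
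multipliers. Therefore it suffices to estimate or expand $I$ uniformly
in $u$.

{\em Step 2. Cycles through two different nuclei}. Suppose that some
$r_c\ne0$. All derivatives of the periodic functions $G_\delta$ and
$(1-\theta)w_\delta$ are bounded uniformly in $\delta$. This follows
from \eqref{4.1}, \eqref{4.2}, and the bounds
$|\nabla T_\delta|\le N|p|$ and $|D^\beta T_\delta|\le N$ for
$|\beta|\ge2$. The exponential is periodic as well, since
$r_c\in\delta\bZ^3$. Integrating by parts $q$ times in $l_c$ we get
$|I|\le N\delta^{-3L}\varrho^{-q}$. Such products are put into the
remainder.

{\em Step 3. The other products}. Suppose that all $r_c=0$, and replace
$l$ by $l/\delta$. Let $\cE$ consist of the hard potentials and the
$s+1$ factors $G_\delta$. Then $I$ takes the form considered in Lemma
\ref{lem int}, with $d=3L$. Each $F_e$ is one of the functions
$$
\big(1-\theta(a+y/\delta)\big)w(y+\delta a),\qquad
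\big(T_1(y+\delta a)+\delta^2\chi^2(a+y/\delta)\big)^{-1},
$$
where $a$ is a linear function of $u$. They are smooth away from
$(y,\delta)=0$ if $\delta_0$ is small.

To check \eqref{5.1} let $\omega=(\omega',\omega_0)$ and
$v=\omega'+\omega_0a$. For the two types, $t^2F_e(t\omega)$ equals
$$
\big(1-\theta(v/\omega_0)\big)\big(4\pi|v|^{-2}+t^2w^*(tv)\big),\qquad
\big(t^{-2}T_1(tv)+\omega_0^2\chi^2(v/\omega_0)\big)^{-1}.
$$
The vector $(v,\omega_0)$ stays away from zero. Hence
$\theta(v/\omega_0)$ and $\chi(v/\omega_0)$ vanish for small $\omega_0$,
and both equal $1$ for small $v$. Also, $t^{-2}T_1(tv)$ is smooth and is
at least $4\pi^{-2}|v|^2$ for small $t$. So both expressions are smooth.

It remains to show that $m_j=0$ for $j<0$ and $m_j\le1+(j-2)_+$ for
$j\ge0$. Let $\cE'\subset\cE$. The common kernel of its $\ell_e$ has
the form $W\otimes\bR^3$. Here $W$ is a space of real vectors
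$z=(z_t)$ such that $\sum_te_tz_t=0$ and $z_t=0$ unless $t$ is hard.
Let $\lambda=\dim W$, so that $d(\cE')=3\lambda$, and suppose that
$\lambda\ge1$.

A hard potential $t$ is not in $\cE'$ if $z_t$ does not vanish
identically on $W$. There are at least $\lambda+1$ such $t$, because
the corresponding coordinates satisfy the nontrivial relation
$\sum_te_tz_t=0$.

The factor $G_\delta(p+q_t)$ is not in $\cE'$ if the partial sum
$e_1z_1+\dots+e_tz_t$ does not vanish identically on $W$. Let $\mathcal T$
be the set of such $t$. If $z\in W$ and $z_t=0$ for all $t\in\mathcal T$,
then by induction on $t$ all partial sums of $z$ vanish, and so $z=0$.
Hence $|\mathcal T|\ge\lambda$.

Consequently, $|\cE\setminus\cE'|\ge2\lambda+1$ and
$$
2|\cE\setminus\cE'|-d(\cE')\ge\lambda+2 .
$$
If $\lambda=0$, the left-hand side is nonnegative. Thus it can be at
most $j$ only if $j\ge0$ and $0\le\lambda\le(j-2)_+$. This gives the
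required bounds on $m_j$, and Lemma \ref{lem int} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm reg} and Lemma \ref{lem conv}}
\label{sec 6}

\begin{proof}[Proof of Theorem \ref{thm reg}]
Since $F$ is bounded, we may assume that $\eta$ is small. We may also
assume that $[\eta^2,\eta]$ contains an admissible $h$. Put $q=8k+6$
and $\Lambda=\eta^{-1/8}$. For admissible $h\in[\eta^2,\eta]$ put
$\delta=\Lambda h$, so that
$$
\Lambda^{-15}\le\delta\le\Lambda^{-7}.
$$
Let $S$ be the unitary dilation $Su(p)=\Lambda^{3n/2}u(\Lambda p)$. It
maps $\ell_h$ onto $\ell_\delta$, and
$$
\Lambda^{-2}S(H_h-z)S^{-1}=T_\delta+\Lambda^{-1}V_\delta-\Lambda^{-2}z=:A,
$$
where $V_\delta$ is constructed with the nuclei at $\Lambda R$. Let $z$
belong to the support of $\tilde\varphi$ and let
$|\im z|\ge\Lambda^{-1}$. Introduce
$$
Y=\chi A^{-1}\chi,\qquad B=\chi(A+\chi^2)^{-1}\chi ,
$$
and regard them as operators in $L_2(\bR^{3n})$. The second inverse
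exists for large $\Lambda$ by \eqref{5.5}. The resolvent identity gives
$Y-B=YB=BY$. Since $H_h$ is self-adjoint, we obtain the stability
estimate
\begin{equation}\label{6.1}
(1-B)^{-1}=1+Y,\qquad\|1+Y\|\le2\Lambda^3 .
\end{equation}

By \eqref{5.5}, in the operator norm,
$$
B=\sum_{s<q}\chi G_\delta
\big((\Lambda^{-2}z-\Lambda^{-1}V_\delta)G_\delta\big)^s\chi+O(\Lambda^{-q}).
$$
We multiply out and apply Lemma \ref{lem Born} with $M=q$,
$\varrho=\rho\Lambda$, and $46q$ in place of $q$. Since
$\delta^{-3s}\le\Lambda^{45q}$, all remainders are $O(\Lambda^{-q})$.
Therefore
$$
B=B_0+B_1(h)+O(\Lambda^{-q}),\qquad\|B_1(h)\|\le N\delta\le N\Lambda^{-7}.
$$
Here $B_0$ does not depend on $h$, and $B_1(h)$ is an element of
$\cP_q$ with operator coefficients. The operator $B_0$ and these
coefficients depend on $\Lambda$ and $R$ and are polynomials in $z$.

Both $1-B_0$ and $1-B_0-B_1(h)$ differ from $1-B$ by
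$O(\Lambda^{-7})$. By \eqref{6.1}, for large $\Lambda$ they are
invertible, and the norms of their inverses are at most $4\Lambda^3$.
In particular, $\|(1-B_0)^{-1}B_1(h)\|\le N\Lambda^{-4}$. Hence
\begin{equation}\label{6.2}
Y=-1+\sum_{s<q}\big((1-B_0)^{-1}B_1(h)\big)^s(1-B_0)^{-1}+O(\Lambda^{6-q}).
\end{equation}
Apart from the remainder, the right-hand side is an element of
$\cP_{q^2}$, with operator coefficients which are continuous in $z$.

By \eqref{2.2} and the rapid decrease of $f$ we have
$\|f_h-\chi(p/\Lambda)f\|=O(\Lambda^{-q})$, and the same is true for
$g$. Since $\|(H_h-z)^{-1}\|\le\Lambda$, it follows that
\begin{equation}\label{6.3}
\big((H_h-z)^{-1}f_h,g_h\big)=\Lambda^{-2}(YSf,Sg)+O(\Lambda^{1-q}).
\end{equation}
The vectors $Sf$ and $Sg$ do not depend on $h$.

Now use \eqref{4.6}. The region $|\im z|<\Lambda^{-1}$ contributes
$O(\Lambda^{-q})$ to $F(h)$. In the remaining region we substitute
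\eqref{6.3} and \eqref{6.2}. We find $P\in\cP_{q^2}$ such that
$$
|F(h)-P(h)|\le N\Lambda^{6-q}=N\eta^k
$$
for all admissible $h\in[\eta^2,\eta]$. The configuration $R$ entered
the estimates only through $\rho$. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem conv}]
Fix $k\ge1$, let $M=\max(M_{k+1},k+1)$, and let $d=\dim\cP_M$. Take
$\eta_0\in\frh$ with $\eta_0\le2^{-d}$ and put $\eta_s=2^{-s}\eta_0$.
Let $P_s\in\cP_M$ satisfy \eqref{2.6} with $\eta=\eta_s$ and with $k+1$
in place of $k$. Write
$$
P_{s+1}(h)-P_s(h)=\sum_{j=0}^MP_{sj}(h),\qquad
P_{sj}(h)=(h/\eta_s)^j\pi_{sj}(\ln(h/\eta_s)),
$$
where $\pi_{sj}$ are polynomials of degree at most $(j-2)_+$.

The points $2^{-t}\eta_s$, $t=1,\dots,d$, belong to $\frh$ and to the
ranges of both $P_s$ and $P_{s+1}$. So $P_{s+1}-P_s=O(\eta_s^{k+1})$ at
these points. The $d$ sequences $t\mapsto t^i2^{-jt}$, where
$0\le j\le M$ and $0\le i\le(j-2)_+$, form a fundamental system of a
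linear recurrence of order $d$. Hence their values at $t=1,\dots,d$
form an invertible matrix, which does not depend on $s$. It follows
that all coefficients of $\pi_{sj}$ are $O(\eta_s^{k+1})$. Thus, if
$\eta_{\sigma+1}<h\le\eta_\sigma$, then
\begin{equation}\label{6.4}
|P_{sj}(h)|\le Nh^{k+1}2^{(\sigma-s)(k+1-j)}(1+|\sigma-s|)^M .
\end{equation}

Let $P_0'$ be the sum of the terms of $P_0$ with $j\le k$. By the bound
on the coefficients, the series
$$
P^*=P'_0+\sum_{s\ge0}\sum_{j\le k}P_{sj}
$$
converges in $\cP_k$. For $h\in\frh\cap(\eta_{\sigma+1},\eta_\sigma]$
we have $F(h)=P_\sigma(h)+O(h^{k+1})$ and
$$
P_\sigma-P^*=(P_0-P'_0)+\sum_{s<\sigma}\sum_{j>k}P_{sj}
-\sum_{s\ge\sigma}\sum_{j\le k}P_{sj}.
$$
By \eqref{6.4} the last sum is $O(h^{k+1})$, and the preceding one is
$O(h^{k+1}(1+\sigma)^{M+1})$. The first term is
$O(h^{k+1}|\ln h|^M)$. Therefore, on $\frh$,
$$
F(h)=P^*(h)+O(h^{k+1/2}).
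$$

No nonzero element of $\cP_k$ is $O(h^{k+1/2})$ along the sequence
$\eta_s$. Hence the polynomial $c_j(\ln h)$ which multiplies $h^j$ in
$P^*$ is the same for all $k\ge j$. The assumption
$F(h)=F(0)+O(h^2)$ gives $c_0=F(0)$ and $c_1=0$. Finally, using the
expansion of order $k+1$, we see that the remainder in the expansion of
order $k$ is
$$
h^{k+1}c_{k+1}(\ln h)+O(h^{k+3/2}).
$$
Since $\deg c_{k+1}\le k-1$, this yields \eqref{2.3}, and the lemma is
proved.
\end{proof}

\end{document}
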